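# A short proof that hereditary tree growth leads to Lévy forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duquesne and Winkel classified the families of Galton–Watson forests that are consistent under hereditary reduction. They proved that, under Grey's condition, these families converge almost surely to Lévy forests and their rescaled profiles to continuous-state branching processes. We give a short proof of this theorem in its full generality. The trees are controlled by counting subtrees above a grid of levels, and the profiles by the variance of a binomial law. The same arguments give the invariance principle for discrete Galton–Watson forests, including super-critical ones.

## 1. Introduction

The subject of this note is the main theorem of Duquesne and Winkel [5], which identifies the limits of growing Galton–Watson forests as Lévy forests. We begin with the objects involved.

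Let $(T,d,\rho)$ be a complete, locally compact rooted real tree. Its closed balls are compact. We write $|\sigma|=d(\rho,\sigma)$ for the height of a point, $\Gamma(T)=\sup_\sigma|\sigma|$ for the height of $T$, and $\theta_\sigma T$ for the tree of descendants of $\sigma$, rooted at $\sigma$. Such trees, taken up to root-preserving isometry, form a space $\mathbb T$ with distance
$$\delta(T,T')=\sum_{k\ge1}2^{-k}\,\delta_{\rm cpct}\big(\overline B_T(\rho,k),\overline B_{T'}(\rho',k)\big),$$
where $\delta_{\rm cpct}$ is the pointed Gromov–Hausdorff distance. The *subtrees above level* $a\ge0$ are the closures of the connected components of $\{|\sigma|>a\}$, each rooted at its point of height $a$. Their number is $Z_a^+(T)$.

A Borel set $A\subset\mathbb T$ is *hereditary* if $T\in A$ whenever $\theta_\sigma T\in A$ for some $\sigma$. The *reduced tree* $R_A(T)$ is the closure of $\{\rho\}\cup\{\sigma:\theta_\sigma T\in A\}$. The choice $A=\{\Gamma\ge h\}$ gives the leaf-length erasure $R_h$ studied in [7, 12]. The number of points of $R_h(T)$ at height $a$ is denoted by $Z^{(h)}_a(T)$.

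A *GW forest* with parameters $(\xi,c;\mu)$ is the genealogical tree of a branching population with exponential lifetimes of rate $c>0$ and offspring law $\xi$. The number of progenitors has law $\mu$, and they are all attached to the root. As in [5], we require that $\xi(1)=0$, that $\mu(0)<1$ and that the population does not explode. Writing $\varphi$ for generating functions, we encode the parameters by the *GW pair*
$$\Psi(s)=c\big(\varphi_\xi(1-s)-(1-s)\big),\qquad L(s)=\varphi_\mu(1-s),\qquad s\in[0,1].$$
The pair determines the parameters, since $c=\Psi'(1)$. A *growth process* is a family $(\mathcal F_\lambda)_{\lambda\ge0}$ of GW forests for which there are hereditary sets $A_{\lambda,\lambda'}$ such that, almost surely,
$$\mathcal F_\lambda=R_{A_{\lambda,\lambda'}}(\mathcal F_{\lambda'})\qquad\text{for all }\lambda\le\lambda'.$$

By a *branching mechanism* we mean a function
$$\psi(x)=\mathbf a x+\tfrac12\mathbf b x^2+\int_{(0,\infty)}\big(e^{-xy}-1+xy\mathbf 1_{\{y<1\}}\big)\,\pi(dy),\tag{1}$$
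with $\mathbf a\in\mathbb R$, $\mathbf b\ge0$ and $\int(1\wedge y^2)\,\pi(dy)<\infty$, that is eventually positive and satisfies $\int_{0+}dx/\psi(x)_-=\infty$. Let $q$ be its largest root. Let $\varrho\neq\delta_0$ be a probability measure on $[0,\infty)$, with Laplace transform $\ell$. For $\theta>0$ with $\theta\ge q$, we denote by $P_\theta$ the law of the GW forest with pair
$$\Psi(s)=\psi(\theta s)/\theta,\qquad L(s)=\ell(\theta s).\tag{2}$$

The theorem of Duquesne and Winkel has two parts. First, unless the number of trees stays bounded almost surely, $\mathcal F_\lambda$ has law $P_{\beta(\lambda)}$ for some $\psi$, some $\varrho$ and some $\beta(\lambda)\uparrow\infty$. Second, under *Grey's condition* $\int^\infty dx/\psi(x)<\infty$, the forests converge almost surely to a Lévy forest, and $Z^+_a(\mathcal F_\lambda)/\beta(\lambda)$ converges almost surely to a continuous-state branching process. These are Theorems 4.6 and 4.9 of [5], and Theorems 4.1 and 4.3 below.

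Lévy trees go back to Le Gall and Le Jan [11]; see also [3]. They were obtained from one particular growth process in [4], and recent work treats cases where Grey's condition fails, in a weaker topology [6]. The proof in [5] uses a regenerative characterisation of GW laws on $\mathbb T$, the measurability of several operations on $\mathbb T$, a tightness criterion, a functional limit theorem for the profiles, and backward martingales. Our proof needs none of these. It rests on two observations.

- The subtrees of height greater than $h$ above the levels $0,h,2h,\dots$ form a discrete forest within distance $2h$ of the tree. For a reduced GW forest, this discrete forest is Galton–Watson with explicit generating functions.
- Reduction acts on the number of subtrees above a level by binomial thinning. The resulting generating functions give the classification, and the resulting variance gives the convergence of the profiles.

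The discrete forest is due to Weill [13, Lemmas 2.2 and 3.3], who used it to characterise regenerative compact trees. Here it is applied to reduced trees and replaces the tightness arguments. Binomial thinning, the use of Bernstein's theorem and the passage to an increasing union all appear in [4, 5]. Lemma 4.4 adapts the classical proof of the strong law of large numbers along squares. No result of [5] is assumed.

Section 2 contains the facts on real trees and two convergence criteria. Section 3 treats the reduction of GW forests. Section 4 proves the theorem and then derives the invariance principle.

## 2. Preliminary results

### 2.1. Real trees

We use three standard facts.

- The space $(\mathbb T,\delta)$ is complete and separable ([7, Theorem 2], [4, Proposition 3.4]).
- A connected metric space that satisfies the four-point condition is a real tree.
- The distance $\delta_{\rm cpct}$ is at most half the distortion of any correspondence that pairs the roots [7, Lemma 2.3].

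Let $\sigma\wedge\sigma'$ denote the most recent common ancestor, so that $d(\sigma,\sigma')=|\sigma|+|\sigma'|-2|\sigma\wedge\sigma'|$. Two points of height greater than $a$ lie in the same subtree above level $a$ if and only if $|\sigma\wedge\sigma'|>a$. For $a,h\ge0$, set
$$N_a^h(T)=\#\{\text{subtrees above level $a$ of height}>h\}.$$
Thus $N_a^0=Z_a^+$ and $N_a^h=Z_a^+\circ R_h$.

Let $h>0$. A tree has at least $m$ subtrees of height $\ge h$ above level $a$ if and only if it has $m$ points of height $a+h$ at mutual distances $\ge2h$. By compactness of balls, this condition is closed in $\mathbb T$, and for a given tree it fails when $m$ is large. Hence all the $N_a^h$ are Borel, and
$$T_n\to T\quad\Longrightarrow\quad\limsup_n N_a^h(T_n)\le N_a^{h'}(T)<\infty\qquad(0<h'<h).\tag{3}$$
Using distances $>2h$ instead shows that $Z_a^{(h)}$ is Borel.

### 2.2. Two convergence criteria

For $h>0$, the *skeleton* $K_h(T)$ is the following discrete forest. Its individuals of generation $k\ge0$ are the subtrees of $T$ above level $kh$ that have height $>h$. The parent of an individual is the member of the previous generation that contains it. We regard $K_h(T)$ as an element of $\mathbb T$ by giving every individual the lifetime $h$.

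**Lemma 2.1.** *For all $T\in\mathbb T$ and $h>0$, we have $\delta(T,K_h(T))\le2h$.*

*Proof.* Define $T^\circ\subset T$ by keeping the root, and keeping a point $\sigma$ with $kh<|\sigma|\le(k+1)h$ when the subtree above level $kh$ that contains it has height $>h$. The set $T^\circ$ is closed. The ancestor of $\sigma$ at height $kh$ is always kept, so $\delta(T,T^\circ)\le h$.

Send each kept $\sigma$ to the point $f(\sigma)$ of height $|\sigma|$ on the edge of $K_h(T)$ that represents this subtree. The map $f$ is onto and preserves heights. If $jh<|\sigma\wedge\sigma'|\le(j+1)h$, then $\sigma$ and $\sigma'$ share a subtree above level $jh$ but none above level $(j+1)h$. Therefore
$$|\sigma\wedge\sigma'|\le|f(\sigma)\wedge f(\sigma')|\le|\sigma\wedge\sigma'|+h,$$
and this also holds when $\sigma\wedge\sigma'=\rho$. So $f$ maps balls onto balls with distortion at most $2h$, and $\delta(T^\circ,K_h(T))\le h$. ∎

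**Lemma 2.2.** *Let $\mathcal T_n$ be random trees. Suppose that for each $h>0$ there are $h_n\to h$ such that the law of $K_{h_n}(\mathcal T_n)$ converges weakly to some $\Pi_h$. Then the law of $\mathcal T_n$ converges weakly to $\lim_{h\to0}\Pi_h$.*

*Proof.* By Lemma 2.1, the Prokhorov distance from the law of $\mathcal T_n$ to $\Pi_h$ has upper limit at most $2h$. These laws therefore form a Cauchy sequence, whose limit is within $2h$ of $\Pi_h$. ∎

**Lemma 2.3.** *Let $(T_\lambda)_{\lambda\ge0}$ be trees such that, for $\lambda\le\lambda'$, there is a root-preserving isometric embedding of $T_\lambda$ into $T_{\lambda'}$. Suppose that $\sup_\lambda N_a^h(T_\lambda)<\infty$ for all rational $a\ge0$ and $h>0$. Let $T$ be the completion of the increasing union $T_1\subset T_2\subset\cdots$. Then $T\in\mathbb T$, $\delta(T_\lambda,T)\to0$, and $N_a^h(T_\lambda)\uparrow N_a^h(T)$ for all $a,h\ge0$.*

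*Proof.* The space $T$ is connected and inherits the four-point condition, so it is a real tree. If a subtree of $T$ above level $a$ has height $>h$, its points of height $>a+h$ form a non-empty open set, which meets some $T_n$. This gives $N_a^h(T_\lambda)\uparrow N_a^h(T)$.

Fix a radius $r$ and a rational $h>0$. Only finitely many subtrees of height $>h$ stand above the levels $kh\le r$. Their roots, together with $\rho$, form a $2h$-net of $\overline B_T(\rho,r)$. Indeed, if $(k+1)h<|\sigma|\le(k+2)h$, the ancestor of $\sigma$ at height $kh$ is one of these roots. Hence the balls of $T$ are compact.

For large $\lambda$, the tree $T_\lambda$, embedded in $T$, has as many of these subtrees as $T$ has. It then meets each of them, so it contains the net. Thus the balls of radius $r$ in $T_\lambda$ and $T$ are eventually within Hausdorff distance $2h$. As $r$ and $h$ are arbitrary, $\delta(T_\lambda,T)\to0$. ∎

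**Remark 2.4.** Although we do not need it, the tightness criterion [5, Theorem 2.9] also follows. It says that a family of random trees is tight if and only if each $Z_a^{(h)}$, $a,h>0$, is tight. Since $Z_a^{(h)}\le N_a^{h/2}$ and $N_a^h\le Z_{a+h/2}^{(h/2)}$, we may consider the $N_a^h$ with $a\ge0$, $h>0$ instead. By (3), each is bounded on compact sets. Conversely, if they are tight, a union bound places the trees, with uniformly high probability, in a set on which $N_a^h$ is bounded for each rational pair $(a,h)$. On that set the first $m$ generations of $K_h$, for rational $h$, take finitely many values. So the set is totally bounded by Lemma 2.1.

## 3. Galton–Watson forests and their reduction

### 3.1. Galton–Watson forests as real trees

Let $\mathcal F$ be a GW forest with pair $(\Psi,L)$, and let $\mathcal T$ be the tree of a single progenitor. After enlarging the probability space [10, Theorem 6.10], we may assume that they are built from labelled individuals with independent lifetimes and offspring numbers. Set
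$$U(a,s)=1-\mathbf E\big[(1-s)^{Z_a^+(\mathcal T)}\big].$$
We recall the following from [1, Chapter III]. Non-explosion is equivalent to $\int_{0+}ds/\Psi(s)_-=\infty$. The *branching property* holds: given the history up to time $a$, the subtrees above level $a$ are independent copies of $\mathcal T$. Finally,
$$\partial_aU=-\Psi(U),\qquad U(0,s)=s,\qquad \mathbf E\big[(1-s)^{Z^+_a(\mathcal F)}\big]=L(U(a,s)).\tag{4}$$
Note that $L$ is strictly decreasing.

Let $p\in(0,1]$ satisfy $\Psi(p)\ge0$. The *$p$-thinning* of $(\Psi,L)$ is the pair $\big(\Psi(p\,\cdot)/p,\;L(p\,\cdot)\big)$, and it is again a GW pair. Indeed, $\Psi$ is strictly convex or equal to $cs$, so $\Psi'(p)>0$. The power series of $r+\Psi(p(1-r))/(p\Psi'(p))$ then has non-negative coefficients with sum $1$ and no linear term. The same check shows that (2) is a GW pair. By (4), thinning replaces $U(a,s)$ by $U(a,ps)/p$.

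### 3.2. Reduction by a hereditary property

Let $A$ be hereditary and $h\ge0$. Let $A^h$ be the set of trees $T$ with $\Gamma(R_A(T))>h$, that is, with $\theta_\sigma T\in A$ for some $\sigma$ of height $>h$. By heredity it suffices to test points of rational height. There are countably many of these in $\mathcal T$, so $\{\mathcal T\in A^h\}$ is an event. We set
$$p_h=\mathbf P(\mathcal T\in A^h),\qquad p=p_0.$$
For $A=\mathbb T$, the map $R_A$ is the identity and $p=1$.

**Lemma 3.1.** *We have $p_h=U(h,p)$, and the following holds.*

(i) *Given $Z_a^+(\mathcal F)$, the variable $N_a^h(R_A(\mathcal F))$ is binomial with parameters $Z_a^+(\mathcal F)$ and $p_h$.*

(ii) *If $p>0$ and $h>0$, then $K_h(R_A(\mathcal F))$ is a discrete Galton–Watson forest with lifetimes $h$. Its initial and offspring generating functions are*
$$r\mapsto L\big(p_h(1-r)\big)\qquad\text{and}\qquad r\mapsto1-\frac{U\big(h,p_h(1-r)\big)}{p_h}.$$

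*Proof.* Whether $\theta_\sigma\mathcal F\in A$ depends only on the descendants of $\sigma$. Hence the subtrees of $R_A(\mathcal F)$ above level $a$ of height $>h$ are the reductions of those subtrees of $\mathcal F$ above level $a$ that lie in $A^h$. The branching property gives (i). Likewise, $\mathcal T\in A^h$ if and only if some subtree above level $h$ lies in $A^0$, whence $p_h=U(h,p)$. In particular $p_h>0$ if $p>0$.

For (ii), generation $0$ corresponds to the trees of $\mathcal F$ that lie in $A^h$. Their number has the stated generating function and, given this number, they are independent with the law of $\mathcal T$ conditioned on $A^h$.

Let $M$ be the number of subtrees of $\mathcal T$ above level $h$ that lie in $A^h$. Given $M$, they too are independent with this conditioned law, and $\mathbf E[1-(1-s)^M]=U(h,p_hs)$. Now $M\ge1$ implies $\mathcal T\in A^h$. So conditioning on $\mathcal T\in A^h$ leaves the law of these subtrees given $M$ unchanged, and divides the last expectation by $p_h$. Induction on the generations proves (ii). ∎

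This proof uses only the branching property at the levels $a$ and $h$. It therefore applies to Galton–Watson forests with unit lifetimes, when $a$ and $h$ are integers and $p_h>0$.

**Theorem 3.2.** *If $p>0$, then $\Psi(p)\ge0$, and $R_A(\mathcal F)$ is a GW forest whose pair is the $p$-thinning of $(\Psi,L)$.*

*Proof.* Since $A^h\subset A^0$, we have $U(h,p)\le p$ for all $h$, and (4) gives $\Psi(p)\ge0$. Let $\mathcal F'$ be a GW forest with the thinned pair. Lemma 3.1(ii), applied to $(\mathcal F,A)$ and to $(\mathcal F',\mathbb T)$, yields the same two generating functions. Thus $K_h(R_A(\mathcal F))$ and $K_h(\mathcal F')$ have the same law. Letting $h\to0$ in Lemma 2.1 shows that $R_A(\mathcal F)$ is a random variable with the law of $\mathcal F'$. ∎

## 4. Growth processes

### 4.1. Classification of the laws

**Theorem 4.1.** *Let $(\mathcal F_\lambda)$ be a growth process with pairs $(\Psi_\lambda,L_\lambda)$, and let $Z_\infty$ be the increasing limit of $Z_0^+(\mathcal F_\lambda)$.*

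(I) *If $\mathbf P(Z_\infty<\infty)=1$, the parameters of $\mathcal F_\lambda$ converge to those of a GW pair. There are unique numbers $p(\lambda)\uparrow1$ such that $(\Psi_\lambda,L_\lambda)$ is the $p(\lambda)$-thinning of this pair.*

(II) *If $\mathbf P(Z_\infty=\infty)>0$, there are a branching mechanism $\psi$, a law $\varrho\ne\delta_0$ and a positive non-decreasing function $\beta\ge q$, tending to $\infty$, such that $\mathcal F_\lambda$ has law $P_{\beta(\lambda)}$ for every $\lambda$. The triplet is unique up to replacing $(\psi,\ell,\beta)$ by $(\psi(\kappa\,\cdot)/\kappa,\ \ell(\kappa\,\cdot),\ \beta/\kappa)$ with $\kappa>0$.*

In case (II) we say that $(\psi,\varrho,\beta)$ *governs* the process.

*Proof.* Let $\lambda\le\lambda'$, and let $p(\lambda,\lambda')$ be the number $p$ associated with $\mathcal F_{\lambda'}$ and $A_{\lambda,\lambda'}$. It is positive because $\mathcal F_\lambda$ is not almost surely a point. By Theorem 3.2, $(\Psi_\lambda,L_\lambda)$ is the $p(\lambda,\lambda')$-thinning of $(\Psi_{\lambda'},L_{\lambda'})$. As $L_{\lambda'}$ is injective, $p(0,\lambda')=p(0,\lambda)\,p(\lambda,\lambda')$. Setting $\beta(\lambda)=1/p(0,\lambda)$, we obtain
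$$p(\lambda,\lambda')=\beta(\lambda)/\beta(\lambda').\tag{5}$$
So $\beta$ is non-decreasing, with a limit $\beta_\infty\le\infty$, and the formulas
$$\psi(x)=\beta(\lambda)\,\Psi_\lambda\big(x/\beta(\lambda)\big),\qquad \ell(x)=L_\lambda\big(x/\beta(\lambda)\big),\qquad 0\le x\le\beta(\lambda),\tag{6}$$
are consistent as $\lambda$ varies.

These functions inherit their properties from the GW pairs. We have $\psi(0+)=0$, $\ell(0+)=1$ and $\int_{0+}dx/\psi(x)_-=\infty$. On $(0,\beta_\infty)$, both $\ell$ and $\psi''$ are completely monotone, meaning that their $k$-th derivatives have the sign of $(-1)^k$. Also $\psi(\beta(\lambda))\ge0$, and $\psi'(\beta(\lambda))>0$ is the lifetime rate of $\mathcal F_\lambda$. Finally,
$$\mathbf E\big[(1-s)^{Z_\infty}\big]=\lim_{\lambda\to\infty}\ell(s\beta(\lambda)),\qquad 0<s<1.\tag{7}$$

Suppose that $\beta_\infty<\infty$. Then (7) tends to $1$ as $s\to0$, so $Z_\infty<\infty$ almost surely. Since $\psi''$ is non-increasing, the rates $\psi'(\beta(\lambda))$ have a finite limit $c>0$. The offspring and initial generating functions converge on $(0,1]$ to $r+\psi((1-r)\beta_\infty)/(c\beta_\infty)$ and $\ell((1-r)\beta_\infty)$, which are continuous at $r=1$. So the parameters converge to those of the GW pair $(\psi(\beta_\infty\,\cdot)/\beta_\infty,\ \ell(\beta_\infty\,\cdot))$. This is (I) with $p(\lambda)=\beta(\lambda)/\beta_\infty$, which is unique because $\ell$ is injective.

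Suppose that $\beta_\infty=\infty$. Then (7) equals $\ell(\infty)<1$ for every $s$, so $\mathbf P(Z_\infty=\infty)>0$. By Bernstein's theorem [8, XIII.4], a completely monotone function on $(0,\infty)$ is the Laplace transform of a measure on $[0,\infty)$. Thus $\ell$ is the transform of a law $\varrho\neq\delta_0$, and
$$\psi''(x)=\mathbf b+\int_{(0,\infty)} e^{-xy}y^2\,\pi(dy).$$
Taylor's formula and $\psi(0+)=0$ give $\int_0^1x\psi''(x)\,dx=\psi'(1)-\psi(1)<\infty$, which amounts to $\int(1\wedge y^2)\,\pi(dy)<\infty$. Two integrations yield (1). By convexity, $\psi>0$ on $(\beta(0),\infty)$, so $\psi$ is a branching mechanism and $\beta\ge q$. Now (6) says that $\mathcal F_\lambda$ has law $P_{\beta(\lambda)}$.

Any governing triplet satisfies (5), by injectivity of $L_{\lambda'}$. This determines $\beta$ up to a constant factor, and (6) then determines $\psi$ and $\ell$. ∎

### 4.2. Convergence to Lévy forests

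Fix $\psi$ and $\varrho$. We recall some classical facts [2, 9]. Let $u$ solve $\partial_au=-\psi(u)$ with $u(0,x)=x$. It is continuous and increasing in $x\ge0$, and $u(a,0)=0$. A CSBP$(\psi,\varrho)$ is a càdlàg $[0,\infty)$-valued Markov process with initial law $\varrho$ and
$$\mathbf E\big[e^{-xZ_{t+a}}\mid Z_t\big]=e^{-Z_tu(a,x)}.$$
It has no fixed discontinuity, and $\mathbf E Z_a=e^{-a\psi'(0+)}\int y\,\varrho(dy)$ when $\psi'(0+)$ and the integral are finite. For $h>0$, the limit $v(h)=u(h,\infty)$ is finite if and only if Grey's condition holds. In that case $v$ is continuous and strictly decreasing, $v(0+)=\infty$, and $\ell(v(h))$ is the probability of extinction by time $h$.

Under $P_\theta$, equation (4) gives $U(a,s)=u(a,\theta s)/\theta$. Put $w=u(h,\theta)$ and apply Lemma 3.1 with $A=\mathbb T$, for which $p_h=w/\theta$. We get
$$\int(1-s)^{N_a^h}\,dP_\theta=\ell\big(u(a,sw)\big),\tag{8}$$
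and for $h>0$ the skeleton $K_h$ has initial and offspring generating functions
$$\ell\big(w(1-r)\big)\qquad\text{and}\qquad1-u\big(h,w(1-r)\big)/w.\tag{9}$$

**Theorem 4.2.** *Under Grey's condition, $P_\theta$ converges weakly as $\theta\to\infty$. The image of the limit under $R_h$ is $P_{v(h)}$.*

As in [5, Theorem 4.8], a random tree with this limit law is called a *$(\psi,\varrho)$-Lévy forest*.

*Proof.* As $\theta\to\infty$, we have $w\to v(h)$. The functions (9) converge to those with $w=v(h)$, which are continuous at $r=1$. So the initial and offspring laws converge, and with them the law of any finite number of generations. Hence the law of $K_h$ converges to the law $\Pi_h$ of the discrete forest given by (9) with $w=v(h)$. Lemma 2.2 gives the first assertion.

The same argument shows that $P_\theta$ is weakly continuous in $\theta$. By Theorem 3.2, $R_h$ maps $P_\theta$ to $P_{u(h,\theta)}$. The map $R_h$ is continuous on compact trees [7, Lemma 2.6], and hence on $\mathbb T$, because the ball of radius $r$ in $R_h(T)$ depends only on the ball of radius $r+h$ in $T$. Let $\theta\to\infty$. ∎

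We can now state the main theorem.

**Theorem 4.3.** *Let $(\mathcal F_\lambda)$ be a growth process governed by $(\psi,\varrho,\beta)$. It converges almost surely in $\mathbb T$ if and only if Grey's condition holds. The limit $\mathcal F$ is then a $(\psi,\varrho)$-Lévy forest, and there is a CSBP$(\psi,\varrho)$, denoted by $Z$, such that for each $a\ge0$, almost surely,*
$$Z_a=\lim_{\lambda\to\infty}\frac{Z_a^+(\mathcal F_\lambda)}{\beta(\lambda)}=\lim_{h\to0}\frac{N_a^h(\mathcal F)}{v(h)}.\tag{10}$$
*For $a>0$, one may replace $N_a^h$ by $Z_a^{(h)}$. All these limits hold in $L^1$ if $\psi'(0+)$ and $\int y\,\varrho(dy)$ are finite.*

At $a=0$ the count $Z_0^{(h)}$ is identically $1$, so the corresponding formula in [5] has to be read with the right limit $Z_{0+}^{(h)}=N_0^h$.

Both limits in (10) come from the next lemma, in which $w_t$ may have jumps.

**Lemma 4.4.** *Let $(M_t)$ be non-negative random variables that are almost surely non-decreasing in $t$. Let $w_t>0$ be deterministic and non-decreasing, with $w_t\to\infty$. If a finite random variable $X$ satisfies*
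$$\mathbf E\big[(M_t/w_t-X)^2e^{-X}\big]\le1/w_t\qquad\text{for all }t,$$
*then $M_t/w_t\to X$ almost surely.*

*Proof.* Consider the non-empty intervals $I_n=\{t:n^2\le w_t<(n+1)^2\}$, $n\ge1$. Let $M_n^-,w_n^-$ be the infima, and $M_n^+,w_n^+$ the suprema, of $M_t,w_t$ over $I_n$. Each pair $(M_n^\pm,w_n^\pm)$ is the limit of $(M_t,w_t)$ along a deterministic sequence in $I_n$. Fatou's lemma gives
$$\mathbf E\big[(M_n^\pm/w_n^\pm-X)^2e^{-X}\big]\le n^{-2}.$$
These bounds are summable, so $M_n^\pm/w_n^\pm\to X$ almost surely. For $t\in I_n$ we have $M_n^-/w_n^+\le M_t/w_t\le M_n^+/w_n^-$, and $w_n^+/w_n^-\to1$. ∎

*Proof of Theorem 4.3.*

**Step 1: the trees.** Almost surely, $\mathcal F_\lambda$ embeds in $\mathcal F_{\lambda'}$ for all $\lambda\le\lambda'$. So for $h>0$, the count $N_a^h(\mathcal F_\lambda)$ increases to a limit $N$. Under Grey's condition, (8) gives
$$\mathbf E\big[(1-s)^N\big]=\ell\big(u(a,sv(h))\big).\tag{11}$$
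This tends to $1$ as $s\to0$, so $N<\infty$ almost surely. By Lemma 2.3, $\mathcal F_\lambda$ converges almost surely to a tree $\mathcal F$, and $N=N_a^h(\mathcal F)$. The law of $\mathcal F$ is $\lim_\lambda P_{\beta(\lambda)}$, so $\mathcal F$ is a Lévy forest.

If Grey's condition fails, (8) with $a=0$ gives $\mathbf E[(1-s)^N]=\ell(\infty)<1$ for all $s\in(0,1)$. Then $N=\infty$ with positive probability, and (3) rules out almost sure convergence. From now on we assume Grey's condition.

**Step 2: the profiles.** Fix $a$ and put $X_\lambda=Z_a^+(\mathcal F_\lambda)/\beta(\lambda)$. By (8) with $h=0$, we have $\mathbf E[e^{-xX_\lambda}]\to\ell(u(a,x))$. In particular $X_\lambda$ converges in law.

Let $\lambda\le\lambda'$, $h\ge0$ and $w=u(h,\beta(\lambda))$. Apply Lemma 3.1(i) to $\mathcal F_{\lambda'}$ and $A_{\lambda,\lambda'}$. By (5), $p_h=w/\beta(\lambda')$. So, given $X_{\lambda'}$, the variable $N_a^h(\mathcal F_\lambda)$ is binomial with mean $wX_{\lambda'}$, and its variance is at most its mean. As $xe^{-x}\le1$,
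$$\mathbf E\Big[\big(N_a^h(\mathcal F_\lambda)/w-X_{\lambda'}\big)^2e^{-X_{\lambda'}}\Big]\le\frac1w.\tag{12}$$
Taking $h=0$, we get for all $\varepsilon,C>0$
$$\mathbf P(|X_\lambda-X_{\lambda'}|>\varepsilon)\le \frac{e^C}{\varepsilon^2\beta(\lambda)}+\mathbf P(X_{\lambda'}>C).$$
Thus $(X_\lambda)$ is Cauchy in probability. Call its limit $Z_a$. In (12), let $\lambda'\to\infty$ and then, when $h>0$, let $\lambda\to\infty$. Fatou's lemma yields
$$\mathbf E\big[(X_\lambda-Z_a)^2e^{-Z_a}\big]\le\frac1{\beta(\lambda)},\qquad \mathbf E\Big[\big(N_a^h(\mathcal F)/v(h)-Z_a\big)^2e^{-Z_a}\Big]\le\frac1{v(h)}.$$
Lemma 4.4, with $t=\lambda$ and with $t=1/h$, proves (10).

Differentiating (8) and (11) at $s=0$ shows that both ratios in (10) have mean $\mathbf EZ_a$. When this is finite, Scheffé's lemma gives convergence in $L^1$.

Now let $a>0$. Death times have continuous laws, so almost surely no $\mathcal F_n$ has a branch point at height $a$. Neither does $\mathcal F$, since two subtrees with a common root would both meet some $\mathcal F_n$. Hence $Z_a^{(h)}(\mathcal F)$ counts the subtrees above level $a$ of height $\ge h$, and
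$$N_a^h(\mathcal F)\le Z_a^{(h)}(\mathcal F)\le N_a^{h'}(\mathcal F)\qquad(h'<h).$$
Choosing $h'$ with $v(h')=v(h)+1$ transfers both modes of convergence to $Z_a^{(h)}$.

**Step 3: the limit process.** We now write $X_\lambda(a)$, and abbreviate $\beta=\beta(\lambda)$. By the branching property,
$$\mathbf E\big[e^{-xX_\lambda(t+a)}\,\big|\,X_\lambda(s),\,s\le t\big]=\Big(1-\beta^{-1}u\big(a,\beta(1-e^{-x/\beta})\big)\Big)^{\beta X_\lambda(t)}.$$
The right side tends almost surely to $e^{-Z_tu(a,x)}$. Multiply by a bounded continuous function of $X_\lambda(s_1),\dots,X_\lambda(s_k)$, with all $s_i\le t$, take expectations and let $\lambda\to\infty$. Since $Z_0$ has law $\varrho$, this shows that $Z$ has the finite-dimensional laws of a CSBP$(\psi,\varrho)$. It therefore has a càdlàg modification, which still satisfies (10) for each $a$. ∎

### 4.3. The invariance principle

For each $n$, take a Galton–Watson forest with unit lifetimes and arbitrary initial and offspring laws. Let $\mathcal G_n$ be this forest with distances divided by $\gamma_n$, where $\gamma_n\to\infty$, and set $Y^n_a=Z_a^+(\mathcal G_n)/n$. We make the assumptions of [5, Theorem 4.15].

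- **(A1)** $Y^n$ converges in law, in the Skorohod space $\mathbb D$, to a CSBP$(\psi,\varrho)$.
- **(A2)** Grey's condition holds, and $\Gamma(\mathcal G_n)$ converges in law on $[0,\infty]$ to the extinction time of this process.

Let $\mathcal F$ be a $(\psi,\varrho)$-Lévy forest. By Theorem 4.2, $(R_{1/(1+\lambda)}(\mathcal F))_{\lambda\ge0}$ is a growth process governed by $\psi$, $\varrho$ and $\beta(\lambda)=v(1/(1+\lambda))$, and it converges to $\mathcal F$. Theorem 4.3 thus attaches to $\mathcal F$ a CSBP$(\psi,\varrho)$, namely $Z_a=\lim_{h\to0}N_a^h(\mathcal F)/v(h)$.

**Theorem 4.5.** *Under* (A1) *and* (A2)*, $(Y^n,\mathcal G_n)$ converges in law to $(Z,\mathcal F)$ in $\mathbb D\times\mathbb T$.*

*Proof.* Let $U_n$ and $L_n$ be the functions $U$ and $L$ of the unscaled forest. For $x\in[0,n]$, put $\ell_n(x)=L_n(x/n)$ and $u_n(k,x)=nU_n(k,x/n)$. Let $k_n$ be integers with $h_n=k_n/\gamma_n\to h$, and let $x_n\to x$. By (A1) and, for $h>0$, by (A2),
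$$\ell_n(u_n(k_n,x_n))=\mathbf E\big[(1-x_n/n)^{nY^n_{h_n}}\big]\to\ell(u(h,x)),$$
$$\ell_n(u_n(k_n,n))=\mathbf P(\Gamma(\mathcal G_n)\le h_n)\to\ell(v(h)).$$
The case $k_n=0$ gives $\ell_n(x_n)\to\ell(x)$. Since $\ell_n$ is monotone and $\ell$ is strictly monotone, it follows that
$$u_n(k_n,x_n)\to u(h,x),\qquad w_n:=u_n(k_n,n)\to v(h).$$
By Lemma 3.1(ii), $K_{h_n}(\mathcal G_n)$ has generating functions $\ell_n(w_n(1-r))$ and $1-u_n(k_n,w_n(1-r))/w_n$. Its law therefore converges to the law $\Pi_h$ from the proof of Theorem 4.2. By Lemma 2.2, $\mathcal G_n$ converges in law to $\mathcal F$.

The pairs $(Y^n,\mathcal G_n)$ are now tight. By Skorohod's representation theorem, consider a subsequence that converges almost surely to some $(Y,\mathcal F)$. It remains to prove that $Y=Z$.

Fix $a\ge0$ and $h>0$. Apply Lemma 3.1(i) at the level $\lfloor\gamma_na\rfloor$ with $k_n=\lfloor\gamma_n(a+h)\rfloor-\lfloor\gamma_na\rfloor$. As in (12),
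$$\mathbf E\Big[\big(Y_a^n-N_a^h(\mathcal G_n)/w_n\big)^2e^{-Y^n_a}\Big]\le1/w_n.$$
Choose $h'<h$ with $v(h')=v(h)+1$. Almost surely $Y_a^n\to Y_a$, so (3) and Fatou's lemma give
$$\mathbf E\Big[\big(Y_a-N_a^{h'}(\mathcal F)/v(h)\big)_+^2\,e^{-Y_a}\Big]\le1/v(h).$$
Letting $h\to0$, we find that $Y_a\le Z_a$ almost surely. These variables have the same law, so they are almost surely equal. Both processes are càdlàg, hence $Y=Z$. ∎
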